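\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Poisson statistics by one-site averaging]{Poisson statistics and
dynamical delocalization for long-range Anderson models: a proof by one-site
averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
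We consider Anderson models on $\Z^d$ with hopping of order
$\|x-y\|^{-(d+2\beta)}$, among them the fractional Anderson model. Hislop,
Matos and Rojas-Molina showed that, for $\beta>d/2$ and strong disorder, the
local eigenvalue statistics are Poisson although dynamical localization fails.
We give short, self-contained proofs of both theorems. For the first, we reset
the potential at one site so as to create an eigenvalue at a prescribed energy.
By the law of inertia, this adds one point to the local spectrum and leaves the
rest in place, which gives a linear differential equation for the Laplace
functional. The argument uses no Minami estimate, no decomposition into boxes
and no rate of decay of the Green's function. It applies to every $\beta>0$ and
every energy. The second theorem follows, at every disorder, from the Taylor
series of the propagator.
\end{abstract}

\maketitle
\tableofcontents

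\section{Introduction and main results}\label{sec:intro}

The subject of this note is the \emph{long-range Anderson model}
\begin{equation}\label{eq:model}
H_\lambda=T_\beta+\lambda V_\omega,\qquad \lambda>0,
\end{equation}
on $\ell^2(\Z^d)$, where $V_\omega$ is an i.i.d.\ potential and the kernel of
$T_\beta$ is of order $\|x-y\|^{-(d+2\beta)}$. Hislop, Matos and Rojas-Molina
\cite{HMRM} recently proved two theorems about this model for $\beta>d/2$ and
large $\lambda$: its local eigenvalue statistics are Poisson, and it is not
dynamically localized. We give simpler proofs of both, which also remove the
restriction $\beta>d/2$.

Pure point spectrum for \eqref{eq:model} at strong disorder goes back to
Aizenman and Molchanov \cite{AM}. Disertori, Maturana Escobar and Rojas-Molina
\cite{DMR} sharpened the Green's function bounds for the fractional model, by
comparison with a self-avoiding walk, and conjectured that dynamical
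localization fails. Jiang and Shi have since proved pure point spectrum for
H\"older continuous single-site laws \cite{JS2}, and at arbitrary disorder for a
class of one-dimensional models \cite{JS1}. None of these results is needed
below.

\subsection{Basic definitions and assumptions}

We work under the assumptions of \cite{HMRM}, except that we do not prescribe
the diagonal of $T_\beta$.

\begin{hypothesis}\label{hyp:T}
The operator $T_\beta$ is self-adjoint and translation invariant. There are
$\beta>0$ and $0<c_\beta\le C_\beta<\infty$ such that
\begin{equation}\label{eq:kernel}
c_\beta\|x-y\|^{-(d+2\beta)}\le |T_\beta(x,y)|\le
C_\beta\|x-y\|^{-(d+2\beta)},\qquad x\ne y.
\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{hyp:V}
The operator $V_\omega$ is multiplication by i.i.d.\ real random variables
$(\omega_x)_{x\in\Z^d}$ whose law has a bounded, compactly supported density
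$\rho$.
\end{hypothesis}

The \emph{fractional Anderson model} is the case $T_\beta=(-\Delta)^\alpha$ with
$0<\alpha<1$. It satisfies \eqref{eq:kernel} with $\beta=\alpha$; see
\cite{CRSTV} for $d=1$ and \cite[Theorem 2.2]{GRM} for all $d$.

The almost sure spectrum of $H_\lambda$ is
$\Sigma_\lambda=\sigma(T_\beta)+\lambda\supp\rho$, and its density of states
measure is
$\nu(A)=\E\langle\delta_0,\one_A(H_\lambda)\delta_0\rangle$; see \cite{AW}. Inner
products are linear in the second argument. For a cube $\Lambda$, let
$E_j(\Lambda)$ be the eigenvalues of $\one_\Lambda H_\lambda\one_\Lambda$ on
$\ell^2(\Lambda)$, counted with multiplicity. The local eigenvalue process at the
energy $E$ is
\[
\xi(\Lambda,E)=\sum_j\delta_{|\Lambda|(E_j(\Lambda)-E)} .
\]

\subsection{Background: local eigenvalue statistics and the density of states}

Poisson statistics were established by Molchanov \cite{Mol} for a
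one-dimensional model and by Minami \cite{Min} for the Anderson model on $\Z^d$.
Minami cuts $\Lambda$ into many small cubes and uses the decay of the Green's
function to decouple them. His two-eigenvalue estimate shows that a small cube
rarely contributes two points, and a limit theorem for null arrays completes the
proof. Bellissard, Hislop and Stolz \cite[Section 4.1]{BHS} remarked, without
details, that this scheme tolerates sufficiently fast power decay of the
hopping.

The proof in \cite{HMRM} carries the scheme out for $\beta>d/2$. It uses three
length scales, an estimate for sums across the boundary of a cube, and a
pointwise Green's function bound that rests on \cite{DMR} and on the
self-avoiding walk estimates of \cite{CS}. The condition $\beta>d/2$ is what
makes the decoupling errors summable.

Our proof decouples nothing. Freeze the potential away from a site $x$. For a
typical energy, exactly one value of the potential at $x$, the
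\emph{self-energy}, makes that energy an eigenvalue. Averaging over the potential
at $x$ therefore describes exactly what the spectrum looks like from one of its
eigenvalues: it is the spectrum obtained by resetting the potential at a suitably
weighted random site. We show that the reset adds one point to $\xi(\Lambda,E)$
and leaves the other points in place, and that the weights obey a law of large
numbers. In the limit this is the Mecke equation, which characterizes the Poisson
process \cite[Theorem 4.1]{LP}.

The ingredients are classical, although we have not seen them combined in this
way. Deducing a Poisson limit from an approximate identity of this type is the
idea of Chen's method \cite{Chen}. Exchanging a potential variable for an energy
variable goes back to Kunz and Souillard \cite{KS} and to Simon and Wolff
\cite{SW}. The closest argument known to us is the proof of Minami's estimate by
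Combes, Germinet and Klein \cite{CGK}, which combines one-site averaging with
interlacing. They obtain an upper bound, whereas we need an asymptotic equality.

The theorem in \cite{HMRM} also asserts that the density of states is positive
almost everywhere on $\Sigma_\lambda$. This is inferred there from almost
everywhere differentiability of the integrated density of states, which by itself
does not imply it. The lower bound of Hislop and M\"uller \cite{HM}, based on an
argument of Wegner \cite{Weg}, requires $\rho$ to be bounded below on an
interval. We therefore include a proof that is valid under
Hypothesis~\ref{hyp:V}.

\subsection{Main results: Poisson statistics and failure of dynamical
localization}

\begin{thm}\label{thm:poisson}
Assume Hypotheses \ref{hyp:T} and \ref{hyp:V}, with any $d\ge1$ and $\beta>0$.
Fix $s\in(\frac{d}{d+2\beta},1)$ and let
\[
\lambda>\lambda_0:=2\|\rho\|_\infty
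\Big(\frac1{1-s}\sum_{y\ne0}|T_\beta(y,0)|^s\Big)^{1/s}.
\]
\begin{itemize}
\item[(i)] The measure $\nu$ has a continuous density $n$. For every $E\in\R$,
the process $\xi(\Lambda,E)$ converges weakly, as $|\Lambda|\to\infty$, to the
Poisson process with intensity $n(E)\,du$.
\item[(ii)] We have $n(E)>0$ for almost every $E\in\Sigma_\lambda$.
\end{itemize}
\end{thm}

\begin{defn}\label{def:dl}
Put $\langle x\rangle=(1+\|x\|^2)^{1/2}$ and
\[
M_q(t)=\sum_{x}\langle x\rangle^q\,
|\langle\delta_x,e^{-itH_\lambda}\delta_0\rangle|^2 .
\]
The model exhibits \emph{dynamical localization} if
$\E\sup_{t\in\R}M_q(t)<\infty$ for all $q\ge0$.
\end{defn}

\begin{thm}\label{thm:deloc}
Assume Hypotheses \ref{hyp:T} and \ref{hyp:V}, with any $d\ge1$, $\beta>0$ and
$\lambda>0$. There is a nonrandom $t_0>0$ such that, almost surely,
$M_q(t)=\infty$ for all $0<|t|\le t_0$ and all $q\ge d+4\beta$. In particular,
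$H_\lambda$ does not exhibit dynamical localization.
\end{thm}

\begin{rem}
These statements contain the two main results of \cite{HMRM}, Theorems 1.4 and
1.6 there. Those results assume large $\lambda$ and $\beta>d/2$ (for the
fractional model, $d=1$ and $\alpha>1/2$), and the first concerns almost every
energy. Here the fractional model is covered for all $d\ge1$ and
$\alpha\in(0,1)$. We do not use or reprove the auxiliary results of \cite{HMRM},
such as its lower bounds on the Green's function or its criterion for Poisson
statistics in an energy window.
\end{rem}

\subsection{Outline}

Section~\ref{sec:upper} introduces the self-energy and shows that it converges
in the infinite-volume limit. Section~\ref{sec:poisson} deduces
Theorem~\ref{thm:poisson}(i). The last two sections are independent of these
arguments and of each other: Section~\ref{sec:positive} proves positivity of the
density of states, and Section~\ref{sec:deloc} proves Theorem~\ref{thm:deloc}.

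\section{Upper bounds on pinned solutions and convergence of the self-energy}
\label{sec:upper}

From now on we move the constant diagonal of $T_\beta$ into the potential and
write $H_\lambda=H=T+V$. Thus $T(x,x)=0$, and the variables
$V_x=\lambda\omega_x+T_\beta(0,0)$ have a compactly supported Borel density $p$
with $0\le p\le\|p\|_\infty=\|\rho\|_\infty/\lambda$. For all $c\in\R$,
\begin{equation}\label{eq:apriori}
\E|V_0-c|^{-s}\le\int_0^\infty\min\{1,2\|p\|_\infty t^{-1/s}\}\,dt
=\frac{(2\|p\|_\infty)^s}{1-s}=:\gamma .
\end{equation}
In this section and the next we use only that $T\neq0$ is self-adjoint and
translation invariant, and that
\begin{equation}\label{eq:small}
\gamma\sum_y|T(y,0)|^s<1 .
\end{equation}
This inequality is a restatement of $\lambda>\lambda_0$.

\subsection{One-site identities}

For a finite set $X\subset\Z^d$, let $H^X=\one_XH\one_X$ on $\ell^2(X)$, and let
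$N^X(E)$ be the number of its eigenvalues in $(-\infty,E)$. We write
$X\setminus x$ for $X\setminus\{x\}$. Since $\det(H^X-E)$ is a nonzero polynomial
in the potential, a given $E$ is almost surely not an eigenvalue of any $H^X$.
All objects below are therefore almost surely defined at each fixed energy.

Let $x\in X$ and $E\in\R\setminus\sigma(H^{X\setminus x})$. There is a unique
$\psi=\psi^X_x(E)\in\ell^2(X)$ with
\[
\psi(x)=1,\qquad (H-E)\psi=0\ \text{ on }X\setminus x .
\]
We call it the \emph{pinned solution}, and define the \emph{self-energy} by
$\Gamma=\Gamma_x^X(E)=E-(T\psi)(x)$. Neither depends on $V_x$, and
\begin{equation}\label{eq:pinned}
(H^X-E)\psi=(V_x-\Gamma)\,\delta_x .
\end{equation}
Pairing with $\psi$ shows that $\Gamma$ is real.

\begin{lem}\label{lem:one}
Fix $x\in X$ and the potential on $X\setminus x$. Let $H_v^X$ denote $H^X$ with
$V_x=v$. For real $E,E'\notin\sigma(H^{X\setminus x})$, $v\in\R$, and Borel
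$F\colon\R^2\to[0,\infty)$,
\begin{gather}
\Gamma(E')-\Gamma(E)=(E'-E)\langle\psi(E),\psi(E')\rangle,\label{eq:overlap}\\
N_v^X(E)=N^{X\setminus x}(E)+\one\{v<\Gamma(E)\},\label{eq:inertia}\\
\int\langle\delta_x,F(H^X_v,v)\delta_x\rangle\,dv
=\int F(E,\Gamma(E))\,dE,\label{eq:average}
\end{gather}
where $N_v^X$ is the counting function of $H_v^X$.
\end{lem}

\begin{proof}
For \eqref{eq:overlap}, evaluate $\langle\psi(E),H^X\psi(E')\rangle$ in two ways
using \eqref{eq:pinned}.

Every vector in $\ell^2(X)$ is uniquely $\chi+c\psi$ with
$\chi\in\ell^2(X\setminus x)$. By \eqref{eq:pinned}, the quadratic form of
$H^X_v-E$ on this vector equals
\[
\langle\chi,(H^{X\setminus x}-E)\chi\rangle+|c|^2(v-\Gamma(E)).
\]
Sylvester's law of inertia gives \eqref{eq:inertia}.

An energy $E\notin\sigma(H^{X\setminus x})$ is an eigenvalue of $H_v^X$ exactly
when $\Gamma(E)=v$. Its eigenspace is then spanned by $\psi(E)$, so its mass in
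the spectral measure of $\delta_x$ is $\|\psi(E)\|^{-2}$. This equals
$1/\Gamma'(E)$ by \eqref{eq:overlap}. Each of the finitely many other energies
carries mass for at most one $v$, because eigenvectors $\phi,\phi'$ of
$H^X_v,H^X_{v'}$ with the same eigenvalue satisfy
$(v-v')\overline{\phi(x)}\phi'(x)=0$. Hence the left side of \eqref{eq:average}
is
\[
\int\sum_{E:\,\Gamma(E)=v}\frac{F(E,v)}{\Gamma'(E)}\,dv .
\]
Now substitute $v=\Gamma(E)$ on each component of
$\R\setminus\sigma(H^{X\setminus x})$.
\end{proof}

\subsection{Fractional moments}

We also need the dependence on the potential at a second site
$y\in X\setminus x$. Suppressing the energy, put
\[
\phi=\psi_x^{X\setminus y},\qquad \chi=\psi_y^{X\setminus x},\qquad
a=(T\phi)(y),\qquad b=\Gamma_y^{X\setminus x}.
\]
None of these depends on $V_y$. The vector $\phi+c\chi$ equals $1$ at $x$, and
$(H-E)(\phi+c\chi)$ vanishes on $X\setminus\{x,y\}$ and equals $a+c(V_y-b)$ at
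$y$. So $\psi_x^X=\phi+c\chi$ with $c=-a/(V_y-b)$. Moreover,
$(T\chi)(x)=\langle\phi,(H-E)\chi\rangle=\langle(H-E)\phi,\chi\rangle=\bar a$.
Therefore
\begin{equation}\label{eq:two}
\psi_x^X(y)=-\frac{a}{V_y-b},\qquad
\Gamma_x^X=\Gamma_x^{X\setminus y}+\frac{|a|^2}{V_y-b}.
\end{equation}

The next lemma is the large disorder argument of \cite{AM}, in the site-removal
form used in \cite{Sch,DMR}. Only summability of the bound will matter.

\begin{lem}\label{lem:fm}
There is $g\in\ell^1(\Z^d)$ such that $\E|\psi_x^X(E)(y)|^s\le g(y-x)$ for all
finite $X\ni x$, all $y$, and all $E\in\R$. In particular,
$\E\|\psi_x^X(E)\|^s\le\|g\|_1$.
\end{lem}

\begin{proof}
Let $k(y)=\gamma|T(y,0)|^s$. By \eqref{eq:small}, the series
$g=\delta_0+k+k*k+\cdots$ converges in $\ell^1$, and $g=\delta_0+k*g$. We use
induction on $|X|$. The bound is clear if $y=x$ or $y\notin X$. Otherwise,
integrate over $V_y$ in \eqref{eq:two} and use \eqref{eq:apriori}:
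\[
\E|\psi_x^X(y)|^s\le\gamma\,\E|a|^s
\le\sum_z k(y-z)\,\E|\psi_x^{X\setminus y}(z)|^s\le (k*g)(y-x)\le g(y-x).
\]
The last claim follows from $\|\psi\|^s\le\sum_y|\psi(y)|^s$.
\end{proof}

\subsection{The infinite-volume limit}

We write $X\to\Z^d$ if the finite set $X$ eventually contains each site, and put
$\Lambda_R=[-R,R]^d\cap\Z^d$.

\begin{prop}\label{prop:limit}
For each $E\in\R$ there is a random vector $\psi_0(E)\in\ell^2(\Z^d)$ with the
following properties. Put $\Gamma_0(E)=E-(T\psi_0(E))(0)$. As $X\to\Z^d$ and
$E'\to E$ jointly,
\begin{itemize}
\item[(a)] $\|\psi_0^X(E')-\psi_0(E)\|\to0$ and
$\Gamma_0^X(E')\to\Gamma_0(E)$ in probability;
\item[(b)] $\E\,|p(\Gamma_0^X(E'))-p(\Gamma_0(E))|\to0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $0\in Y\subset X$, $\psi=\psi_0^X(E')$ and $\phi=\psi_0^Y(E)$. We claim
that $\|\psi-\phi\|\to0$ in probability as $Y\to\Z^d$ and $E'\to E$. The vector
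$\one_Y\psi-\phi$ is supported in $Y\setminus0$, and on that set
\[
(H-E)(\one_Y\psi-\phi)=\eta:=(E'-E)\psi-T\one_{Y^c}\psi .
\]
By Lemma~\ref{lem:fm},
\[
\E\|\eta\|^s\le|E'-E|^s\|g\|_1+\|T\|^s\sum_{z\notin Y}g(z)\longrightarrow0 .
\]
For $y\in Y\setminus0$, pair the equation with $\psi_y^{Y\setminus0}(E)$ and use
\eqref{eq:pinned} to get
\[
|\psi(y)-\phi(y)|\le
\frac{\|\psi_y^{Y\setminus0}(E)\|}{|V_y-\Gamma_y^{Y\setminus0}(E)|}\,\|\eta\| .
\]
The fraction has $s$-th moment at most $\gamma\|g\|_1$, by \eqref{eq:apriori} and
Lemma~\ref{lem:fm}. So $\psi(y)-\phi(y)\to0$ in probability for each $y$. In the
bound
\[
\E\min\{1,\|\psi-\phi\|\}\le\sum_y\E\min\{1,|\psi(y)-\phi(y)|\},
\]
the term $y$ is at most $2g(y)$, and dominated convergence proves the claim.

It follows that $\psi_0^{\Lambda_R}(E)$ is Cauchy in probability. Call its limit
$\psi_0(E)$. Applying the claim to the largest $Y=\Lambda_R$ contained in $X$
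gives the first assertion. The second follows because $T$ is bounded.

(b) This is immediate if $p$ is continuous. For general $p$, we first show that
the self-energy has a bounded density. Choose $y_0\ne0$ with $T(y_0,0)\ne0$, and
suppose that $0,y_0\in X$ and $|E'-E|\le1$. Write $\psi=\psi_0^X(E')$ and
$\Gamma=\Gamma_0^X(E')$, and let $h\ge0$ be integrable. For $y\in X\setminus0$,
\eqref{eq:two} shows that either $\psi(y)=0$ for almost all $V_y$, or
$V_y\mapsto\Gamma$ is injective with derivative $-|\psi(y)|^2$. In both cases,
integration over $V_y$ gives
\begin{equation}\label{eq:jac}
\E\big[h(\Gamma)|\psi(y)|^2\big]\le\|p\|_\infty\|h\|_1 .
\end{equation}
Let $w(y)=|T(y_0,y)|$ for $y\neq y_0$, and let $w(y_0)$ be a nonrandom bound for
$|V_{y_0}-E|+1$. Then $w\in\ell^1$. Since $((H-E')\psi)(y_0)=0$ and $\psi(0)=1$,
\[
|T(y_0,0)|^2\le\Big(\sum_{y\ne0}w(y)|\psi(y)|\Big)^2
\le\|w\|_1\sum_{y\ne0}w(y)|\psi(y)|^2 .
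\]
Multiplying by $h(\Gamma)$ and using \eqref{eq:jac}, we obtain
$\E h(\Gamma)\le C\|h\|_1$ with $C$ independent of $X$ and $E'$. Thus $\Gamma$
has a density bounded by $C$, and by (a) so does $\Gamma_0(E)$.

Replacing $p$ by a function $\tilde p\in C_c(\R)$ therefore changes the
expectation in (b) by at most $2C\|p-\tilde p\|_1$, which can be made arbitrarily
small. For $\tilde p$, the convergence follows from (a).
\end{proof}

Note that $\|\psi_0(E)\|\ge1$ and that $\Gamma_0(E)$ is independent of $V_0$.
Shifting the potential defines a stationary field $(\Gamma_x(E))_{x\in\Z^d}$.

\begin{cor}\label{cor:dos}
The function $n(E):=\E\,p(\Gamma_0(E))$ is continuous and is the density of
$\nu$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:limit}(b), $\E\,p(\Gamma_0^X(E'))\to n(E)$ as $X\to\Z^d$
and $E'\to E$ jointly. Letting $X\to\Z^d$ first shows that $n(E')\to n(E)$. For
$0\le h\in C_c(\R)$, \eqref{eq:average} with $F(E,v)=h(E)p(v)$ gives
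\[
\E\langle\delta_0,h(H^X)\delta_0\rangle=\int h(E)\,\E\,p(\Gamma_0^X(E))\,dE .
\]
As $X\to\Z^d$ we have $H^X\to H$ strongly, with bounded norms. By bounded
convergence, $\int h\,d\nu=\int h(E)n(E)\,dE$.
\end{proof}

\section{Poisson local eigenvalue statistics}\label{sec:poisson}

Theorem~\ref{thm:poisson}(i) follows from Corollary~\ref{cor:dos} and the next
result, which assumes no pointwise bound on the hopping.

\begin{thm}\label{thm:general}
Let $T\ne0$ be self-adjoint and translation invariant, with zero diagonal. Let
the $V_x$ be i.i.d.\ with a bounded, compactly supported density $p$, and assume
\eqref{eq:small} for some $s\in(0,1)$. Then, for every $E\in\R$, the process
$\xi(\Lambda,E)$ converges weakly as $|\Lambda|\to\infty$ to the Poisson process
with intensity $n(E)\,du$.
\end{thm}

Fix $E$, and write $\xi=\xi(\Lambda,E)$ and $E_u=E+u/|\Lambda|$. For
$x\in\Lambda$ and $u\in\R$, let $\xi^{x,u}$ be the process obtained from $\xi$
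when $V_x$ is replaced by $\Gamma_x^\Lambda(E_u)$. By \eqref{eq:pinned}, it has a
point at $u$. The proof has two steps.

\smallskip
\noindent\textbf{Step 1.} With high probability, $\xi^{x,u}$ and $\xi+\delta_u$
give the same mass to a given interval.

\smallskip
\noindent\textbf{Step 2.} Together with \eqref{eq:average}, this gives a
differential equation for the Laplace functional of $\xi$.

\subsection{Resetting one site adds one point}

\begin{lem}\label{lem:add}
Fix $u\in\R$ and a bounded interval $I=[u_1,u_2)$. Then
\[
\Prob\big(\xi^{x,u}(I)\ne\xi(I)+\one_I(u)\big)\to0
\qquad\text{as }\dist(x,\Lambda^c)\to\infty .
\]
\end{lem}

\begin{proof}
By translation invariance, we may take $x=0$ and $\Lambda\to\Z^d$. Let
$c\in\{u_1,u_2\}$. Apply \eqref{eq:inertia} before and after the reset. The
number of eigenvalues below $E_c$ changes by
\[
D_c=\one\{\Gamma_0^\Lambda(E_u)<\Gamma_0^\Lambda(E_c)\}
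-\one\{V_0<\Gamma_0^\Lambda(E_c)\}.
\]
By \eqref{eq:overlap},
\[
\Gamma_0^\Lambda(E_c)-\Gamma_0^\Lambda(E_u)
=\frac{c-u}{|\Lambda|}\,\langle\psi_0^\Lambda(E_u),\psi_0^\Lambda(E_c)\rangle .
\]
The inner product is real, and by Proposition~\ref{prop:limit}(a) it tends in
probability to $\|\psi_0(E)\|^2\ge1$. Also
$\Gamma_0^\Lambda(E_c)\to\Gamma_0(E)$ in probability, and
$V_0\neq\Gamma_0(E)$ almost surely by independence. Hence, with probability
tending to one,
\[
D_c=\one\{u<c\}-\one\{V_0<\Gamma_0(E)\}.
\]
The last term does not depend on $c$. On this event, therefore,
$\xi^{0,u}(I)-\xi(I)=D_{u_2}-D_{u_1}=\one_I(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $f\ge0$ be a bounded Borel function of compact support, and let $t\ge0$.
Expanding the trace,
\[
\xi(f)=\sum_{x\in\Lambda}
\big\langle\delta_x,f\big(|\Lambda|(H^\Lambda-E)\big)\delta_x\big\rangle .
\]
Multiply by $e^{-t\xi(f)}$ and, in the term $x$, integrate first over $V_x$. This
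is \eqref{eq:average} with $F(E_u,v)=f(u)\,p(v)\,e^{-t\xi(f)}|_{V_x=v}$. We
obtain the exact identity
\begin{equation}\label{eq:palm}
\E\big[\xi(f)e^{-t\xi(f)}\big]=\int f(u)\,\frac1{|\Lambda|}\sum_{x\in\Lambda}
\E\Big[p\big(\Gamma_x^\Lambda(E_u)\big)\,e^{-t\xi^{x,u}(f)}\Big]\,du .
\end{equation}

Now let $f\ge0$ be a finite linear combination of indicators of bounded intervals
$[u_1,u_2)$, and set
\begin{multline*}
\varepsilon_\Lambda(u)=\frac{\|p\|_\infty}{|\Lambda|}\sum_{x\in\Lambda}
\Prob\big(\xi^{x,u}(f)\ne\xi(f)+f(u)\big)\\
+\E\,\Big|\frac1{|\Lambda|}\sum_{x\in\Lambda}p\big(\Gamma_x^\Lambda(E_u)\big)
-n(E)\Big| .
\end{multline*}
We have $\varepsilon_\Lambda\le2\|p\|_\infty$, and we claim that
$\varepsilon_\Lambda(u)\to0$ for each $u$. For any fixed $R$, the proportion of
sites of $\Lambda$ within distance $R$ of $\Lambda^c$ tends to zero. So the first
term tends to zero by Lemma~\ref{lem:add}. For the same reason,
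Proposition~\ref{prop:limit}(b) allows us to replace $\Gamma_x^\Lambda(E_u)$ by
$\Gamma_x(E)$ in the second term. That term then tends to zero by the mean
ergodic theorem for the i.i.d.\ potential.

Put
\[
\varphi(t)=\E\,e^{-t\xi(f)},\qquad J(t)=n(E)\int(1-e^{-tf(u)})\,du .
\]
The left side of \eqref{eq:palm} is $-\varphi'(t)$. On the right side, replace
$\xi^{x,u}(f)$ by $\xi(f)+f(u)$, and then replace the average of the weights
$p(\Gamma_x^\Lambda(E_u))$ by $n(E)$. The result is $J'(t)\varphi(t)$, and so
\[
|\varphi'(t)+J'(t)\varphi(t)|\le\int f(u)\,\varepsilon_\Lambda(u)\,du
\longrightarrow0,\qquad\text{uniformly in }t\ge0 .
\]
Integrating $(e^{J}\varphi)'$ over $[0,1]$ gives
\begin{equation}\label{eq:laplace}
\E\,e^{-\xi(f)}\longrightarrow
\exp\Big(-n(E)\int(1-e^{-f(u)})\,du\Big).
\end{equation}

At $t=0$, \eqref{eq:palm} gives $\E\,\xi(f)\le\|p\|_\infty\|f\|_1$. Both sides of
\eqref{eq:laplace} are therefore Lipschitz in $f\ge0$ for the $L^1$ norm,
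uniformly in $\Lambda$, and \eqref{eq:laplace} extends to all $0\le f\in
C_c(\R)$. Convergence of the Laplace functionals on this class is equivalent to
weak convergence of point processes \cite[Theorem 4.11]{Kal}. The limit in
\eqref{eq:laplace} is the Laplace functional of the Poisson process with
intensity $n(E)\,du$. \qed

\section{Positivity of the density of states}\label{sec:positive}

Theorem~\ref{thm:poisson}(ii) follows by taking
$A=\{E\in\Sigma_\lambda:n(E)=0\}$ in the next proposition. As in \cite{Weg,HM},
the proof moves all the potentials in a large cube by a common amount. We write
$|A|$ for Lebesgue measure.

\begin{prop}\label{prop:positive}
For any $\lambda>0$, a Borel set $A\subset\Sigma_\lambda$ with $\nu(A)=0$ has
$|A|=0$.
\end{prop}

For a bounded potential $W$, let $\nu_W$ be the spectral measure of $\delta_0$
for $T+W$, so that $\nu=\E\,\nu_V$. We use the spectral averaging formula
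(cf.\ \cite{CH}): for finite $B\ni0$,
\begin{equation}\label{eq:block}
\int_\R\nu_{W+v\one_B}(\cdot)\,dv=|\cdot| .
\end{equation}
To check it, let $\Im z>0$. By the Schur complement formula,
\[
\langle\delta_0,(T+W+v\one_B-z)^{-1}\delta_0\rangle
=\langle\delta_0,(v-M)^{-1}\delta_0\rangle ,
\]
where $M$ is a $B\times B$ matrix, independent of $v$, with $\Im M>0$. This
function of $v$ has no poles in the closed lower half-plane and equals
$v^{-1}+O(v^{-2})$ at infinity. Its imaginary part therefore integrates to $\pi$.
So the two sides of \eqref{eq:block} have the same Poisson integral, and they
coincide.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
1. Let $S=\{p>0\}$, fix $j\ge1$, and put $B=\Lambda_j$. We have $\nu_V(A)=0$
almost surely. By Fubini's theorem, we can fix values in $S$ for the potential
outside $B$ so that
\[
Z=\{V|_B\in S^B:\nu_V(A)>0\}
\]
is Lebesgue null in $\R^B$. Again by Fubini's theorem, for almost every
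$w\in\R^B$ the set $\{v:w+v\one_B\in Z\}$ is null. Translation is continuous in
$L^1$, so we can choose such a $w$ with
\[
\max_{y\in B}|w_y|\le1/j,\qquad \sum_{y\in B}|S\setminus(S-w_y)|\le1/j .
\]
Let $W_j$ equal $w$ on $B$ and the fixed values outside $B$. For all $v\in S$
except a set of measure at most $1/j$, we have $w+v\one_B\in S^B\setminus Z$.
Hence the measure
\[
m_j=\int_S\nu_{W_j+v\one_{\Lambda_j}}\,dv
\qquad\text{satisfies}\qquad m_j(A)\le1/j .
\]

2. As $j\to\infty$, the potentials $W_j+v\one_{\Lambda_j}$ converge pointwise and
boundedly to the constant $v$. So $m_j$ converges weakly to
$m=\int_S\nu_0(\cdot-v)\,dv$. By \eqref{eq:block}, all the $m_j$, and hence also
$m$, are dominated by Lebesgue measure. Approximating $\one_A$ in $L^1$ by
continuous functions gives $m_j(A)\to m(A)$. Thus
\begin{equation}\label{eq:zero}
\int|A\cap(S+e)|\,\nu_0(de)=m(A)=0 .
\end{equation}

3. The operator $T$ is a Fourier multiplier with a continuous, nonconstant
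symbol. Hence $\supp\nu_0=\sigma(T)=[e_-,e_+]$ with $e_-<e_+$. The integrand in
\eqref{eq:zero} is continuous in $e$, so it vanishes on all of $[e_-,e_+]$.
Integrating it over this interval gives
\[
\int_A\big|S\cap[E-e_+,E-e_-]\big|\,dE=0 .
\]
The new integrand is positive on $U=\supp p+(e_-,e_+)$, so $|A\cap U|=0$. The
bounded open set $U$ has finitely many components, since each has length at least
$e_+-e_-$. As $\Sigma_\lambda=\overline U$, the set $\Sigma_\lambda\setminus U$
is finite, and $|A|=0$.
\end{proof}

\section{Dynamical delocalization}\label{sec:deloc}

For short times, the propagator is dominated by a single long jump. This is a
deterministic fact. Its proof uses the familiar observation that matrices with
polynomial off-diagonal decay form an algebra \cite{Jaf}.

\begin{proof}[Proof of Theorem~\ref{thm:deloc}]
Put $r=d+2\beta$ and $w(x)=(1+\|x\|)^{-r}$, so that $w\in\ell^1$. One of $\|y\|$
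and $\|x-y\|$ is at least $\|x\|/2$. Hence
\[
w(y)w(x-y)\le2^rw(x)\big(w(y)+w(x-y)\big),
\]
and $w*w\le C_1w$ with $C_1=2^{r+1}\|w\|_1\ge1$. The potential is bounded, so
almost surely $|H(x,y)|\le C_2w(x-y)$ with a nonrandom constant $C_2$. By
induction, $|H^j(x,0)|\le K^jw(x)$ for all $j\ge1$, where $K=C_1C_2$. For
$x\ne0$ and $K|t|\le1$, the exponential series gives
\[
|e^{-itH}(x,0)+itT(x,0)|\le\sum_{j\ge2}\frac{(K|t|)^j}{j!}\,w(x)
\le K^2t^2\|x\|^{-r}.
\]
Let $t_0=\min\{1/K,\,c_\beta/(2K^2)\}$. By the lower bound in \eqref{eq:kernel},
\begin{equation}\label{eq:prop}
|e^{-itH}(x,0)|\ge\tfrac12c_\beta|t|\,\|x\|^{-r},\qquad x\ne0,\quad|t|\le t_0 .
\end{equation}
Finally, $\sum_{x\ne0}\|x\|^{q-2r}=\infty$ when $q\ge2r-d=d+4\beta$.
\end{proof}

\begin{rem}
It follows that the time averages
$\frac2\tau\int_0^\infty e^{-2t/\tau}\,\E M_q(t)\,dt$ are infinite for every
$\tau>0$ and $q\ge d+4\beta$, which is \cite[Theorem 5.1(2)]{HMRM}. Also, the
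global eigenfunction correlator $\sup_{|h|\le1}|h(H)(x,0)|$ dominates
$|e^{-it_0H}(x,0)|$. By \eqref{eq:prop}, it is almost surely at least a
nonrandom positive multiple of $\|x\|^{-(d+2\beta)}$ for $x\neq0$. This bound is
obtained in mean square in \cite[Corollary 5.2]{HMRM}.
\end{rem}

\end{document}
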